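\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Polynomial configurations in sets of pointwise recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers is a set of pointwise recurrence if every point of every minimal system returns arbitrarily close to itself at times in that set. Glasscock and Le showed that such sets, and more generally all dynamically central piecewise syndetic sets, contain a triple $x,y,x+y$. They asked whether one can always find $r$ integers together with all their subset sums, for every $r$. We answer this question in the affirmative. In fact we show that these sets contain every polynomial Deuber configuration, and hence a solution of every partition regular system of homogeneous linear equations.
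\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Almost fifty years after Rado \cite{rado} described the partition regular systems of linear equations by means of his columns condition, Furstenberg \cite{furstenberg} used topological dynamics to single out a class of subsets of $\N=\{1,2,\dots\}$, the \emph{central} sets, in which all of these systems can be solved.

\begin{theorem}[Furstenberg]\label{thm:f}
Every central set contains all the finite sums of some infinite sequence. It also contains a solution of every partition regular system of homogeneous linear equations.
\end{theorem}

Bergelson, Johnson and Moreira \cite{bjm} later obtained a polynomial version of the second assertion. By a \emph{shape} we shall mean integers $m\geq 0$ and $c\geq 1$, together with finite sets $\cP_j\subseteq\Z[x_0,\dots,x_{j-1}]$, $0\leq j\leq m$, of polynomials with zero constant term, each set containing the zero polynomial. (In particular $\cP_0=\{0\}$.) The \emph{configuration} of this shape generated by $x=(x_0,\dots,x_m)\in\Z^{m+1}$ is the union $L(x)$ of the \emph{levels}
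\[
L_j(x)=\{cx_j+P(x_0,\dots,x_{j-1}) : P\in\cP_j\},\qquad 0\leq j\leq m.
\]
If $\cP_j$ consists of all linear forms with coefficients in $[-p,p]$, one recovers the $(m,p,c)$-sets of Deuber \cite{deuber}.

\begin{theorem}[Bergelson--Johnson--Moreira]\label{thm:bjm}
Every central set contains a configuration of every shape.
\end{theorem}

Another dynamical notion of largeness was studied by Host, Kra and Maass \cite{hkm}. Let $(X,T)$ be a minimal system, that is, a continuous self-map $T$ of a compact metric space $X$ all of whose forward orbits are dense. If $U$ is an open neighbourhood of a point $\omega\in X$, we call
\[
N(\omega,U)=\{n\in\N : T^n\omega\in U\}
\]
a \emph{return-time set}. A set $R\subseteq\N$ is a \emph{set of pointwise recurrence} if it meets every return-time set. A set $A\subseteq\N$ is \emph{dynamically central piecewise syndetic} if it contains the intersection of a set of pointwise recurrence with a return-time set. Sets of pointwise recurrence have this property, and so do central sets. In a recent preprint, Glasscock and Le \cite[Theorems F and 6.14]{gl} proved the following.

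\begin{theorem}[Glasscock--Le]\label{thm:gl}
Every dynamically central piecewise syndetic set is piecewise syndetic, and contains polynomial configurations of Brauer type. In particular, it contains a triple $x,y,x+y$.
\end{theorem}

Configurations of Brauer type have two levels. Glasscock and Le note that they could not iterate their argument, and they ask \cite[Question 7.5]{gl} whether every dynamically central piecewise syndetic set is an $\mathrm{IP}_0$ set, meaning that for each $r$ it contains the non-empty subset sums of some $r$ positive integers. The purpose of this paper is to show that the answer is yes, and that Theorem \ref{thm:bjm} holds in full for these sets.

\begin{theorem}\label{thm:main}
Every dynamically central piecewise syndetic set contains a configuration of every shape. In particular, it is an $\mathrm{IP}_0$ set.
\end{theorem}

For the last assertion one takes $c=1$ and lets $\cP_j$ consist of the subset sums of $x_0,\dots,x_{j-1}$. It cannot be strengthened to the first assertion of Theorem \ref{thm:f}, as the example in Section \ref{sec:toy} shows. We record two consequences. Recall that a set is $\mathrm{IP}_r^*$ if it contains a non-empty subset sum of any $r$ positive integers.

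\begin{corollary}\label{cor:rado}
A finite system of homogeneous linear equations with integer coefficients has a solution in every set of pointwise recurrence if and only if it is partition regular.
\end{corollary}

\begin{corollary}\label{cor:dual}
Suppose that there is a shape of which $C\subseteq\N$ contains no configuration. Then $S\setminus C$ contains a return-time set whenever $S$ is a return-time set. In particular, every $\mathrm{IP}_r^*$ set contains a return-time set.
\end{corollary}

The proofs of Theorems \ref{thm:f} and \ref{thm:bjm} add one level at a time, and each step uses infinitely many compatible choices for the lower levels. Our set $A$ need not supply these, so we proceed in two passes. The first produces a configuration which need not meet $A$ at all, but such that each level is moved into $A$ by a central set of translations. The second corrects the generators by a configuration whose levels lie in these central sets. Both passes use the usual inductive proof of the central sets theorem \cite{furstenberg,bjm,hs}. The new ingredient is the family of sets in which the first pass is carried out.

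Section \ref{sec:prelim} collects the tools we need, and in Section \ref{sec:overview} we derive Theorem \ref{thm:main} from Propositions \ref{prop:levels} and \ref{prop:family}. Section \ref{sec:toy} illustrates the two passes on an explicit set. Proposition \ref{prop:family} is proved in Section \ref{sec:family}, and Proposition \ref{prop:levels} in Section \ref{sec:general}. The corollaries are deduced in Section \ref{sec:remarks}. An appendix contains a direct proof of the one part of Theorem \ref{thm:gl} that we use.

\section{Preliminaries}\label{sec:prelim}

For $E\subseteq\Z$ and $n\in\Z$ we write $E-n=\{k\in\Z : k+n\in E\}$. We call $E$ \emph{syndetic} if, for some $g$, any $g$ consecutive positive integers include an element of $E$. It is \emph{piecewise syndetic} if, for some fixed $g$, this is true inside arbitrarily long intervals of $\N$, and it is \emph{thick} if it contains arbitrarily long intervals of $\N$. A sequence indexed by $\N_0=\N\cup\{0\}$ with values in a finite set is \emph{uniformly recurrent} if each of its initial segments reappears at a syndetic set of positions. The orbit closure of such a sequence under the shift is a minimal system.

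Let $\cF$ be the set of non-empty finite subsets of $\N$. An \emph{IP system} in $\Z^j$ is a map $y:\cF\to\Z^j$ with $y(\alpha\cup\beta)=y(\alpha)+y(\beta)$ for disjoint $\alpha,\beta$. We put $y(\emptyset)=0$. We shall use the IP form of the polynomial van der Waerden theorem \cite{bl96,bl99}.

\begin{lemma}[Bergelson--Leibman]\label{lem:vdw}
Let $B\subseteq\Z$ be piecewise syndetic, let $y$ be an IP system in $\Z^j$, and let $Q_1,\dots,Q_s$ be integer polynomials in $j$ variables with zero constant term. Then for every $K$ there are $b\in\Z$ and $\alpha\in\cF$ with $\min\alpha>K$ such that $b+Q_i(y(\alpha))\in B$ for all $i$.
\end{lemma}

This is often stated with the conclusion that every finite colouring of $\Z$ admits a monochromatic set $\{b+Q_i(y(\alpha))\}_{i\leq s}$. To pass to the form above, apply that statement to a tail of $y$. By compactness and translation invariance it holds for $g$-colourings of any sufficiently long interval, and we colour $n$ by the least $k\in[0,g)$ with $n+k\in B$.

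We regard the elements of $\beta\N$ as ultrafilters on $\Z$ containing $\N$. For $E\subseteq\Z$ and $p\in\beta\N$, put
\[
E^p=\{n\in\Z : E-n\in p\}.
\]
Addition in $\beta\N$ is defined by the rule that $E\in p+q$ if and only if $E^q\in p$. The map $E\mapsto E^p$ commutes with translations, complements and finite intersections, and
\begin{equation}\label{eq:compose}
(E^q)^p=E^{p+q}.
\end{equation}
An ultrafilter is \emph{minimal} if it lies in the smallest two-sided ideal of $\beta\N$, and a set is \emph{central} if it belongs to a minimal idempotent. The following facts are standard; see \cite{hs}, in particular Chapters 2, 4 and 19.

\begin{enumerate}[(U1)]
\item A set is piecewise syndetic if and only if it belongs to a minimal ultrafilter.
\item If $p$ is minimal and $E\in p$, then $E^p$ is syndetic.
\item If $p$ is minimal, then $\beta\N+p$ is a minimal left ideal and $p+\beta\N$ is a minimal right ideal, and both contain $p$. The intersection of any minimal left ideal with any minimal right ideal is a group.
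\item If $\omega$ is a point of a minimal system $(X,T)$, then there is a minimal idempotent $u$ such that $T^n\omega\to\omega$ along $u$.
\item Every idempotent contains $c\Z$ for every $c\geq1$.
\end{enumerate}

Given a minimal idempotent $u$, define
\[
\cU(u)=\{D\subseteq\Z : D^u=D\}.
\]

\begin{lemma}\label{lem:algebra}
Let $u$ be a minimal idempotent. Then $\cU(u)$ is a translation-invariant Boolean algebra containing all residue classes. Every non-empty $D\in\cU(u)$ is syndetic, and the sequence $(1_D(n))_{n\geq0}$ is uniformly recurrent.
\end{lemma}

\begin{proof}
The first assertion follows from (U5) and the properties of the map $E\mapsto E^u$. If $n\in D=D^u$, then $D-n\in u$. By (U2) the set $(D-n)^u=D-n$ is syndetic, and hence so is $D$. Finally, for each $k$, the set
\[
\{g\in\Z : 1_D(g+i)=1_D(i)\text{ for }0\leq i<k\}
\]
lies in $\cU(u)$ and contains $0$, so it too is syndetic.
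\end{proof}

\begin{lemma}\label{lem:return}
For every return-time set $S$ there are a minimal idempotent $u$ and a set $D_0\in\cU(u)$ with $0\in D_0$ and $D_0\cap\N\subseteq S$.
\end{lemma}

\begin{proof}
Write $S=N(\omega,U)$ and take $u$ from (U4). Choose an open set $V$ with $\omega\in V\subseteq\overline V\subseteq U$, and put $D_0=N(\omega,V)^u$. Then $D_0\in\cU(u)$ by \eqref{eq:compose}, and $0\in D_0$ because $N(\omega,V)\in u$. If $n\in D_0\cap\N$, then the set of $k\in\N$ with $T^{n+k}\omega\in V$ belongs to $u$. Since $T^n$ is continuous, the limit of $T^{n+k}\omega$ along $u$ is $T^n\omega$, and so $T^n\omega\in\overline V\subseteq U$.
\end{proof}

Our last tool is the first assertion of Theorem \ref{thm:gl}, in symbolic form. It is proved in the appendix.

\begin{lemma}[Glasscock--Le]\label{lem:ps}
Let $R$ be a set of pointwise recurrence. Suppose that $0\in D\subseteq\Z$ and that $(1_D(n))_{n\geq0}$ is uniformly recurrent. Then $R\cap D$ is piecewise syndetic.
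\end{lemma}

\section{Overview of the proof}\label{sec:overview}

We begin by naming the property on which the proof of the central sets theorem depends.

\begin{definition}[Regenerative family]\label{def:regen}
A family $\cB$ of piecewise syndetic subsets of $\Z$ is \emph{regenerative} if the following holds. Whenever $c\geq 1$, $k\geq0$, $B_1,\dots,B_k\in\cB$ and $s_i\in B_i$ for $1\leq i\leq k$, there is $B\in\cB$ with
\[
B\subseteq c\Z\cap\bigcap_{i=1}^k(B_i-s_i).
\]
\end{definition}

The sets $B_i$ need not be distinct, and the case $k=0$ shows that $\cB$ is non-empty. Central sets give the familiar examples.

\begin{lemma}\label{lem:central}
If $C$ is central, then there is a regenerative family consisting of subsets of $C$.
\end{lemma}

\begin{proof}
Let $v$ be a minimal idempotent containing $C$, and let $\cB$ consist of the sets $B\subseteq C$ with $B\in v$ and $B\subseteq B^v$. These are piecewise syndetic by (U1). Given $c$, $B_i$ and $s_i$ as in Definition \ref{def:regen}, the set $E=C\cap c\Z\cap\bigcap_i(B_i-s_i)$ belongs to $v$. Put $B=E\cap E^v$. By \eqref{eq:compose} we have $B^v=E^v$, and this set contains both $0$ and $B$. Thus $B\in\cB$.
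\end{proof}

Theorem \ref{thm:main} rests on two propositions. The first is a version of Theorem \ref{thm:bjm} in which each level has its own family.

\begin{proposition}\label{prop:levels}
Fix a shape with levels $L_0,\dots,L_m$, and let $\cB_0,\dots,\cB_m$ be regenerative families. Then there is an IP system $y$ in $\Z^{m+1}$ such that, for every $\alpha\in\cF$ and every $j$, the level $L_j(y(\alpha))$ is contained in some member of $\cB_j$.
\end{proposition}

The second attaches a regenerative family to any dynamically central piecewise syndetic set.

\begin{proposition}\label{prop:family}
Let $A$ be dynamically central piecewise syndetic. Then there is a regenerative family $\cB$ such that $\bigcap_{n\in F}(A-n)$ is central whenever $F$ is a non-empty finite subset of a member of $\cB$.
\end{proposition}

\begin{remark}
The members of this family are in general not subsets of $A$, and two of them may well be disjoint. It is therefore essential that Proposition \ref{prop:levels} places a whole level inside a single member.
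\end{remark}

Together the propositions give the following more precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $A$ be dynamically central piecewise syndetic, and fix a shape. Then there is an IP system $y$ in $\Z^{m+1}$, and for each $\alpha\in\cF$ a further IP system $w_\alpha$ in $\Z^{m+1}$, such that
\[
L\big(y(\alpha)+w_\alpha(\beta)\big)\subseteq A\qquad\text{for all }\alpha,\beta\in\cF.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:precise} assuming Propositions \ref{prop:levels} and \ref{prop:family}]
Take $\cB$ from Proposition \ref{prop:family}, and let $y$ be given by Proposition \ref{prop:levels} with $\cB_0=\dots=\cB_m=\cB$. Fix $\alpha\in\cF$ and write $x=y(\alpha)$. Each level $L_j(x)$ is a finite subset of a member of $\cB$, so each of the sets
\[
C_j=\bigcap_{n\in L_j(x)}(A-n),\qquad 0\leq j\leq m,
\]
is central. By Lemma \ref{lem:central} there is a regenerative family $\cB_j'$ of subsets of $C_j$.

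Now recentre the polynomials at $x$. Viewing each $P\in\cP_j$ as a function on $\Z^{m+1}$ that depends only on the coordinates $0,\dots,j-1$, set
\[
P_x(w)=P(x+w)-P(x).
\]
The sets $\{P_x : P\in\cP_j\}$, with the same $m$ and $c$, again form a shape. Apply Proposition \ref{prop:levels} to this shape and the families $\cB'_0,\dots,\cB'_m$, and call the resulting IP system $w_\alpha$. If $w=w_\alpha(\beta)$ and $P\in\cP_j$, then $cw_j+P_x(w)\in C_j$. Hence
\[
c(x_j+w_j)+P(x+w)=\big(cx_j+P(x)\big)+\big(cw_j+P_x(w)\big)\in L_j(x)+C_j\subseteq A.
\]
This says that $L(x+w)\subseteq A$.
\end{proof}

\section{A toy example}\label{sec:toy}

Before proving the propositions we look at a set for which both passes can be done by hand. To our knowledge, sets of this form were first used in this context by Glasscock and Le \cite{gl}.

Let $p_1<p_2<\cdots$ be the primes, and put
\begin{equation}\label{eq:intervals}
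N_t=(t+2)!,\qquad I_t=[N_t,N_t+t]\qquad(t\geq 1).
\end{equation}
Distribute the intervals $I_t$ among sets $H_1,H_2,\dots$ so that each $H_k$ receives infinitely many of them, and define
\[
A=\bigcup_{k\geq1}\big(H_k\cap(p_k\Z+1)\big).
\]

This is a set of pointwise recurrence. Indeed, let $S$ be a return-time set and take $u$ and $D_0$ from Lemma \ref{lem:return}. By the Chinese remainder theorem, the classes $p_k\Z+1$ with $k\leq g$ cover some $g$ consecutive positive integers. Since $D_0$ is syndetic, it meets one of the classes $p_k\Z+1$. By Lemma \ref{lem:algebra} the intersection is syndetic, so it meets the thick set $H_k$. Thus $S\cap A\neq\emptyset$.

On the other hand, $A$ does not contain the finite sums of any infinite sequence $a_1,a_2,\dots$. If $b$ is large and both $b$ and $a_1+b$ lie in $A$, then they lie in the same interval $I_t$. For some $k$ we then have $p_k\mid a_1$ and $b\equiv1\pmod{p_k}$, so $a_1\nmid b$. But there are arbitrarily large multiples of $a_1$ among the finite sums of $a_2,a_3,\dots$.

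Let us now find three integers whose subset sums all lie in $A$. In the first pass we ignore the sets $H_k$, and work from the top level downwards. Choose $x_2,x_1,x_0$ with
\[
x_2\in p_1\Z+1,\qquad x_1\in p_1\Z\cap(p_2\Z+1),\qquad x_0\in p_1p_2\Z\cap(p_3\Z+1).
\]
The three levels
\[
\{x_0\},\qquad\{x_1,\ x_1+x_0\},\qquad\{x_2,\ x_2+x_0,\ x_2+x_1,\ x_2+x_1+x_0\}
\]
then lie in $p_3\Z+1$, $p_2\Z+1$ and $p_1\Z+1$ respectively. In the second pass we work upwards, adding multiples of $p_1p_2p_3$ to $x_0$, $x_1$ and $x_2$ in turn. This preserves the congruences, and by thickness it can be done so as to move the three levels into $H_3$, $H_2$ and $H_1$ respectively.

Here the regenerative family of Proposition \ref{prop:family} may be taken to consist of the residue classes contained in some $p_k\Z+1$. For a general set $A$, the part of the residue classes will be played by members of $\cU(u)$.

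\section{A regenerative family of central translates}\label{sec:family}

To construct the family we vary a minimal idempotent $v$ inside the minimal right ideal $u+\beta\N$. Its left ideal is chosen according to where $A$ is large, while the fixed right ideal keeps all the resulting sets in the one algebra $\cU(u)$.

\begin{lemma}\label{lem:key}
Let $u$ be a minimal idempotent, let $D\in\cU(u)$, and let $A\subseteq\N$ be such that $A\cap D$ is piecewise syndetic. Then there are a non-empty set $B\in\cU(u)$ and a minimal idempotent $v$ with $B\subseteq D\cap A^v$.
\end{lemma}

\begin{proof}
By (U1) there is a minimal ultrafilter $q$ containing $A\cap D$. By (U3) the set $(u+\beta\N)\cap(\beta\N+q)$ is a group. Its identity element $v$ is a minimal idempotent, and the minimality of the two ideals gives
\[
v+\beta\N=u+\beta\N,\qquad \beta\N+v=\beta\N+q.
\]
So $v\in u+\beta\N$, $u\in v+\beta\N$ and $q\in\beta\N+v$. As $u$ and $v$ are idempotent, it follows that
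\begin{equation}\label{eq:three}
u+v=v,\qquad v+u=u,\qquad q+v=q.
\end{equation}

Put $B=(A\cap D)^v=A^v\cap D^v$. By \eqref{eq:compose} and the first identity in \eqref{eq:three},
\[
B^u=(A\cap D)^{u+v}=B,
\]
so $B\in\cU(u)$. By the second identity,
\[
D^v=(D^u)^v=D^{v+u}=D^u=D,
\]
so $B=D\cap A^v$. By the third, $A\cap D\in q+v$, which means that $B\in q$. In particular $B$ is non-empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Suppose that $A\supseteq R\cap S$, where $R$ is a set of pointwise recurrence and $S$ is a return-time set. Take $u$ and $D_0$ from Lemma \ref{lem:return}, and define
\[
\cB=\{B\in\cU(u) : B\neq\emptyset,\text{ and }B\subseteq A^v\text{ for some minimal idempotent }v\}.
\]
The members of $\cB$ are syndetic by Lemma \ref{lem:algebra}. If $F\subseteq A^v$ is finite, then $\bigcap_{n\in F}(A-n)$ belongs to $v$, and so it is central.

It remains to check that $\cB$ is regenerative. Given $c\geq1$ and finitely many pairs $s_i\in B_i\in\cB$, set
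\[
D=D_0\cap c\Z\cap\bigcap_i(B_i-s_i).
\]
Then $0\in D$. By Lemma \ref{lem:algebra} we have $D\in\cU(u)$, and $(1_D(n))_{n\geq0}$ is uniformly recurrent. Lemma \ref{lem:ps} shows that $R\cap D$ is piecewise syndetic. Since $R\cap D\subseteq R\cap S\subseteq A$, so is $A\cap D$. Lemma \ref{lem:key} now provides a member of $\cB$ contained in $D$.
\end{proof}

\section{Configurations of general shape}\label{sec:general}

The next lemma adds one level. Its proof is that of the polynomial central sets theorem (compare \cite{bjm}), except that we keep track of the member of the family in which each sum lands.

\begin{lemma}\label{lem:step}
Let $\cB$ be regenerative, let $c\geq1$ and $j\geq0$, and let $y$ be an IP system in $\Z^j$. Let $\cP$ be a finite set of integer polynomials in $j$ variables with zero constant term, with $0\in\cP$. Then there are pairwise disjoint sets $\alpha_1,\alpha_2,\ldots\in\cF$, integers $a_1,a_2,\dots$ and sets $B_1,B_2,\ldots\in\cB$ such that
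\begin{equation}\label{eq:step}
s(F,P):=c\sum_{t\in F}a_t+P\big(y(\alpha_F)\big)\in B_{\min F}
\end{equation}
for all $F\in\cF$ and $P\in\cP$, where $\alpha_F=\bigcup_{t\in F}\alpha_t$.
\end{lemma}

\begin{proof}
We use the same notation for $F=\emptyset$, so that $s(\emptyset,P)=0$. Let $t\geq1$, and suppose that $\alpha_i$, $a_i$ and $B_i$ have been chosen for $i<t$ so that \eqref{eq:step} holds for all non-empty $F\subseteq\{1,\dots,t-1\}$. Apply Definition \ref{def:regen} to the finitely many pairs $s(F,P)\in B_{\min F}$. This gives $B_t\in\cB$ with $B_t\subseteq c\Z$ and
\begin{equation}\label{eq:absorb}
s(F,P)+B_t\subseteq B_{\min F}\qquad\text{for all }\emptyset\neq F\subseteq\{1,\dots,t-1\}\text{ and }P\in\cP.
\end{equation}

For each $F\subseteq\{1,\dots,t-1\}$, now possibly empty, and each $P\in\cP$, the polynomial
\[
Q_{F,P}(w)=P\big(y(\alpha_F)+w\big)-P\big(y(\alpha_F)\big)
\]
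has zero constant term. By Lemma \ref{lem:vdw} there are $b\in\Z$ and $\alpha_t\in\cF$, disjoint from $\alpha_1,\dots,\alpha_{t-1}$, such that $b+Q_{F,P}(y(\alpha_t))\in B_t$ for all these $F$ and $P$. The choice $P=0$ shows that $b\in B_t\subseteq c\Z$, and we put $a_t=b/c$. Then
\[
s(F\cup\{t\},P)=s(F,P)+b+Q_{F,P}\big(y(\alpha_t)\big)\in s(F,P)+B_t.
\]
If $F$ is empty, the set on the right is $B_t$. Otherwise it lies in $B_{\min F}$ by \eqref{eq:absorb}. In both cases \eqref{eq:step} holds for $F\cup\{t\}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:levels}]
We show by induction on $j\leq m+1$ that there is an IP system $y$ in $\Z^j$ such that $L_i(y(\alpha))$ is contained in a member of $\cB_i$ for all $i<j$ and all $\alpha\in\cF$. This makes sense because $L_i$ depends only on the coordinates $0,\dots,i$. For $j=0$ there is nothing to prove.

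Given such a system for some $j\leq m$, apply Lemma \ref{lem:step} with $\cB=\cB_j$ and $\cP=\cP_j$, and put
\[
y'(F)=\Big(y(\alpha_F),\ \sum_{t\in F}a_t\Big)\in\Z^{j+1}\qquad(F\in\cF).
\]
As the $\alpha_t$ are disjoint, $y'$ is an IP system. For $i<j$ we have $L_i(y'(F))=L_i(y(\alpha_F))$, which lies in a member of $\cB_i$. Finally $L_j(y'(F))\subseteq B_{\min F}\in\cB_j$ by \eqref{eq:step}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We first deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:rado}]
Deuber \cite{deuber} proved that for every partition regular system there are $m,p,c$ such that each $(m,p,c)$-set in $\N$ contains a solution. One direction therefore follows from Theorem \ref{thm:main}.

Conversely, suppose that the system $\sum_{k=1}^s x_k\mathbf{c}_k=0$, with columns $\mathbf{c}_k$, has a solution in every set of pointwise recurrence. Return-time sets are syndetic, so it has a solution in the thick set $\bigcup_{t\geq t_0}I_t$, where $I_t$ is as in \eqref{eq:intervals} and $t_0$ is large. Group the indices $k$ into blocks $K_1,\dots,K_l$ according to the interval containing $x_k$, with $K_i$ corresponding to $I_{t_i}$ and $t_1>\dots>t_l$. Let $V_i$ be the span of the columns indexed by $K_1\cup\dots\cup K_{i-1}$, so that $V_1=\{0\}$. The equation shows that $N_{t_i}\sum_{k\in K_i}\mathbf{c}_k$ is within distance $O(t_i+N_{t_i-1})$ of $V_i$, the implied constant depending only on the system. Thus $\sum_{k\in K_i}\mathbf{c}_k$ is within distance $O(1/t_0)$ of $V_i$. There are only finitely many possible pairs $(K_i,V_i)$, so for large $t_0$ this distance is zero for every $i$. This is the columns condition, and the system is partition regular by Rado's theorem \cite{rado}.
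\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
If $S\setminus C$ contains no return-time set, then its complement $R$ in $\N$ is a set of pointwise recurrence. Since $C\supseteq R\cap S$, this contradicts Theorem \ref{thm:main}. For the last assertion take $S=\N$, and let $C$ be the complement of the given $\mathrm{IP}_r^*$ set.
\end{proof}

Bergelson and McCutcheon \cite{bm} proved the following form of the polynomial Szemer\'edi theorem. Let $(T^n)_{n\in\Z^d}$ be a measure-preserving action on a probability space, let $\mu(E)>0$, and let $q_1,\dots,q_s:\Z^{m+1}\to\Z^d$ be polynomial maps vanishing at $0$. Then every IP system in $\Z^{m+1}$ takes a value $x$ with
\begin{equation}\label{eq:sz}
\mu\Big(\bigcap_{i=1}^sT^{-q_i(x)}E\Big)>0.
\end{equation}
It is a long-standing question, recalled in \cite{gl}, whether a bounded number of generators of the IP system suffices. We do not answer that question. However, both IP systems in Theorem \ref{thm:precise} are infinite, so we can do without it.

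\begin{proposition}\label{prop:sz}
Let $A$ be dynamically central piecewise syndetic, fix a shape, and let $T$, $E$ and $q_1,\dots,q_s$ be as above. Then there is $x\in\N^{m+1}$ satisfying both $L(x)\subseteq A$ and \eqref{eq:sz}.
\end{proposition}

\begin{proof}
Take $y$ and $w_\alpha$ from Theorem \ref{thm:precise}. Choose $x'=y(\alpha)$ such that $E'=\bigcap_iT^{-q_i(x')}E$ has positive measure. Then apply the theorem of Bergelson and McCutcheon to the set $E'$, the IP system $w_\alpha$ and the maps $q_i'(w)=q_i(x'+w)-q_i(x')$. We obtain $w=w_\alpha(\beta)$ such that
\[
\bigcap_iT^{-q_i(x'+w)}E\supseteq\bigcap_iT^{-q_i'(w)}E'
\]
has positive measure. So $x=x'+w$ satisfies \eqref{eq:sz} and $L(x)\subseteq A$. Its coordinates are positive because $cx_j\in L_j(x)\subseteq\N$.
\end{proof}

\section*{Appendix: Piecewise syndeticity}

Lemma \ref{lem:ps} is due to Glasscock and Le. We include a direct proof so that Theorem \ref{thm:main} does not depend on \cite{gl}. It is a block construction of a standard kind, related to the fact that sets which are not piecewise syndetic are interpolation sets for minimal systems \cite{gtwz}.

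\begin{proof}[Proof of Lemma \ref{lem:ps}]
Write $\xi=(1_D(n))_{n\geq0}$, and suppose that $C=R\cap D$ is not piecewise syndetic. We shall construct $z:\N_0\to\{0,1\}$ such that $z(0)=1$, $z$ vanishes on $C$, and the pair $(z,\xi)$ is uniformly recurrent. The orbit closure of $(z,\xi)$ is then minimal. The return times of $(z,\xi)$ to the cylinder on which both zeroth coordinates equal $1$ lie in $D\setminus C$. They therefore miss $R$, which is a contradiction.

First note that for every $M\geq1$ the set
\[
G_M=\{g\in\N : [g,g+M)\cap C=\emptyset,\text{ and }\xi(g+i)=\xi(i)\text{ for }0\leq i<M\}
\]
is syndetic. Indeed, for some $h$ the second condition holds at least once among any $h$ consecutive positive integers. Since $C$ is not piecewise syndetic, every sufficiently long interval contains $h+M$ consecutive positive integers outside $C$. One of the first $h$ of these lies in $G_M$.

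By a \emph{word} on a finite interval $I\subseteq\N_0$ we mean a function $I\to\{0,1\}$ vanishing on $I\cap C$. We shall choose words $z_k$ on intervals $[0,M_k)$, each extending the previous one, and positive integers $\lambda_k$. An \emph{occurrence} of $z_j$ in a word $f$ on $I$ is an integer $g$ such that $[g,g+M_j)\subseteq I$ and
\[
f(g+i)=z_j(i),\qquad \xi(g+i)=\xi(i)\qquad(0\leq i<M_j).
\]
Call $f$ \emph{$k$-good} if, for each $1\leq j\leq k$, every point of $I$ is within distance $2\lambda_j$ of an occurrence of $z_j$ in $f$. A concatenation of $k$-good words on adjacent intervals is $k$-good. We maintain two properties:
\begin{enumerate}[(a)]
\item the word $z_k$ is $k$-good;
\item every finite interval of length at least $\lambda_k$ carries a $k$-good word.
\end{enumerate}
For $k=0$, take $M_0=\lambda_0=1$ and $z_0(0)=1$. This is allowed because $0\notin C$, and every word is $0$-good.

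Given (a) and (b) for $k$, put $M_{k+1}=M_k+\lambda_k$, and let $z_{k+1}$ be $z_k$ followed by a $k$-good word on $[M_k,M_{k+1})$. Then $z_{k+1}$ is $k$-good. For $g\in G_{M_{k+1}}$, its translate to $[g,g+M_{k+1})$ is again a $k$-good word, in which $g$ is an occurrence of $z_{k+1}$. Choose $h$ so that any $h$ consecutive elements of $\N_0$ include a member of $G_{M_{k+1}}$, and set
\[
\lambda_{k+1}=2\lambda_k+h+M_{k+1}.
\]
Property (a) holds for $k+1$, since $0$ is an occurrence of $z_{k+1}$ in itself and $M_{k+1}\leq\lambda_{k+1}$. For (b) it suffices, by concatenation, to treat an interval of length between $\lambda_{k+1}$ and $2\lambda_{k+1}$. Such an interval contains a block $[g,g+M_{k+1})$ with $g\in G_{M_{k+1}}$ and at least $\lambda_k$ points on either side. Place the translate of $z_{k+1}$ on this block, and $k$-good words on the two sides. The result is $(k+1)$-good.

Let $z$ be the common extension of the words $z_k$. Then $z(0)=1$ and $z$ vanishes on $C$. By (a), for each $j\geq1$ every point of $\N_0$ is within distance $2\lambda_j$ of a position at which the first $M_j$ terms of $(z,\xi)$ reappear. Since $M_j\to\infty$, the pair $(z,\xi)$ is uniformly recurrent.
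\end{proof}

\end{document}
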